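# A short proof of the domain independence of the Laurent property, irreducibility and coprimeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mase proved that a lattice equation with the Laurent property, irreducibility and coprimeness on one light-cone regular domain has all three properties on every such domain. We give a short, self-contained proof. On the new domain, each iterate can be written with a denominator that is a monomial in future iterates, and also with one that is a monomial in past iterates. A description of the divisors of such monomials then gives all three properties at once. We also show that, under Mase's standing assumptions, the irreducibility hypothesis is redundant.

## 1. Introduction

### Setting

Let $R$ be a unique factorization domain (UFD) with fraction field $K$. Let $L$ be an abelian group, possibly with torsion, generated by distinct elements $v_1,\dots,v_N$ that satisfy no nontrivial linear relation with nonnegative integer coefficients. Write $g\le h$ if $g-h\in\sum_i\mathbb Z_{\ge0}v_i$. This is a translation-invariant partial order, and each $v_i<0$. Assume that $v_N\le v_i$ for all $i$, and put $w=-v_N$.

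Consider the equation
$$
f_h=\Phi(f_{h+v_1},\dots,f_{h+v_N}),\tag{1}
$$
where $\Phi$ is a Laurent polynomial over $R$ with at least two terms. Assume that (1) can be solved backwards by a Laurent polynomial $\Psi$ over $R$:
$$
f_{h-w}=\Psi(f_{h+v_1},\dots,f_{h+v_{N-1}},f_h).\tag{2}
$$

A *domain* (a "light-cone regular domain" in [8]) is a nonempty set $H\subset L$ such that, for each $h\in H$, all $g\ge h$ and only finitely many $g\le h$ lie in $H$. Its *initial boundary* $H_0$ consists of the $h\in H$ with $h+v_i\notin H$ for some $i$. Since $h-w\le h+v_i$, we have
$$
H_0=H\setminus(H+w).
$$

Take the $f_b$ with $b\in H_0$ to be independent variables, and compute the remaining *iterates* $f_h$, $h\in H$, recursively from (1). On $H$, the equation has

- the *Laurent property* if every iterate lies in $R[f_b^{\pm1}:b\in H_0]$;
- *irreducibility* if, moreover, every iterate is a prime or a unit of this ring;
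- *coprimeness* if, moreover, $f_h$ and $f_{h'}$ are coprime in this ring whenever $h\ne h'$.

Irreducibility and coprimeness each presuppose only the Laurent property.

**Theorem 1** (Mase [8, Theorem 1.18]). *If (1) has the Laurent property, irreducibility and coprimeness on one domain, then it has all three on every domain.*

Mase also assumes that $\Phi$ and $\Psi$ are irreducible and that $\Phi$ depends on all its variables. Our proof of Theorem 1 does not use these assumptions. As in [8], the backward evolution is not assumed to have the Laurent property.

### Previous work

Results on general domains were first obtained for particular equations, for example by Fomin and Zelevinsky [1], Mase [7], and Kamiya, Kanki, Mase and Tokihiro [4]. To my knowledge, the only earlier proof of Theorem 1 is that of [8, Section 3 and Appendix A]. It has four stages:

1. No iterate off the initial boundary is a unit.
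2. The Laurent property survives a *mutation*, the removal of one minimal point from the domain.
3. Irreducibility, by an induction over varying domains, and then coprimeness hold wherever the Laurent property does.
4. A minimal-counterexample argument links the given domain to the new one by mutations.

Each of the first three stages constructs initial values in the algebraic closure of $K$ at which one prescribed iterate vanishes and certain others do not.

### What is new

We compare the two domains directly, inside one field, and read all three properties off one statement about divisors of monomials (Lemma 4). The proof needs no sequence of mutations, no induction over domains, no change of coefficient ring and no Nullstellensatz. Its first two lemmas also yield a stronger theorem.

**Theorem 2.** *Suppose that $\Phi$ is irreducible, as in [8]. If (1) has the Laurent property and coprimeness on one domain, then it has all three properties on every domain.*

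Several ingredients have precedents. Proving Laurentness from two coprime denominators goes back to work on Somos sequences; see [2, 1]. Geiß, Leclerc and Schröer [3, Theorems 1.3 and 1.4] study factors of cluster variables by viewing them as units of a larger ring, and they intersect the Laurent rings of disjoint clusters. Transporting irreducibility through a common localization, as we do for Theorem 2, is a technique of [5]. From [8] we keep the use of translations and past cones, and the observation that $\Phi$ cannot take independent units to a unit.

No result of these papers is assumed. We use only transcendence degree and the following textbook facts.

- A Laurent polynomial ring over $R$, in any set of variables, is a UFD. Its units are the single terms with coefficient in $R^\times$.
- Unused variables do not affect being Laurent, prime or coprime.
- In a localization of a UFD, a prime becomes a unit if it divides an inverted element, and stays prime otherwise.

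## 2. Proof of Theorem 1

Let $G$ be a domain on which the three properties hold, and let $H$ be any domain.

### Reduction to a finite difference

*We may assume that $H\subset G$ and that $G\setminus H$ is finite.*

Indeed, each property concerns at most two iterates $f_h,f_{h'}$ at a time. Put $P=\{g\in L: g\le h\text{ or }g\le h'\}$. The computation of these two iterates, including which points carry initial variables, depends only on the finite set $H\cap P$.

Since the $v_i$ generate $L$, this finite set has the lower bound $n(v_1+\dots+v_N)$ for large $n$. Translating $G$ preserves the three properties, so we may assume that $G$ contains this lower bound, and hence contains $H\cap P$. Then
$$
H'=G\setminus(P\setminus H)=G\cap\bigl(H\cup(L\setminus P)\bigr)
$$
is a nonempty upward closed subset of $G$, so it is a domain. Its complement in $G$ lies in the finite set $G\cap P$, and $H'\cap P=H\cap P$. We may therefore replace $H$ by $H'$.

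### Notation

From now on, $f_g$ ($g\in G$) denotes the iterates on $G$. They are nonzero elements of $A=R[f_b^{\pm1}:b\in G_0]$. We work inside the fraction field $F$ of $A$.

A *monomial* is a finite product $u\prod_{g\in G}f_g^{n_g}$ with $u\in R^\times$ and $n_g\in\mathbb Z$. For $T\subset G$, let $M_T$ be the group of monomials in the $f_g$ with $g\in T$, and let $R_T=R[f_g^{\pm1}:g\in T]\subset F$. Put
$$
B=R_{H_0},\qquad D=G\setminus H,\qquad H^-=H_0\cup D=G\setminus(H+w).
$$
We think of $H$ as the future of $H_0$ and of $H^-$ as its past. Note that
$$
H\cap H^-=H_0,\qquad G_0\subset H^-.
$$

### Denominators

The first two lemmas hold for every domain $H\subset G$ with finite complement. Of the iterates on $G$, they require only that they be nonzero.

**Lemma 1.** *For $T=H$ and for $T=H^-$,*
$$
R_T=\{p/m:\ p\in B,\ m\in B\cap M_T\}.
$$

*Proof.* The right side is a ring $E$ with $B\subset E\subset R_T$. Suppose that $g\in T$ and $f_g=p/m$ as in the definition of $E$. Then $p=f_gm\in B\cap M_T$, so $f_g^{-1}=m/p$ lies in $E$ too. It therefore suffices to obtain the $f_g$ with $g\in T\setminus H_0$ recursively, each as a Laurent polynomial in iterates indexed by $H_0$ or by points of $T$ already treated.

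For $T=H$, equation (1) does this.

For $T=H^-$, go downwards through the finite set $D$. For $g\in D$, equation (2) at $h=g+w$ expresses $f_g$ through iterates $f_{g'}$ with $g<g'\le g+w$. Each such $g'$ lies in $G$. It does not lie in $H+w$, because $g+w$ does not. Thus $g'$ is in $H_0$ or is a larger element of $D$. ∎

**Lemma 2.** *The $f_b$ with $b\in H_0$ are algebraically independent over $K$. Thus $B$ is a Laurent polynomial ring, and the $f_h$ with $h\in H$ are the iterates on $H$.*

*Proof.* Since $A\subset R_{H^-}$, Lemma 1 shows that these elements generate $F$ over $K$. The sets $H_0$ and $G_0$ are obtained from $H^-$ by removing its subsets $D$ and $D+w$ respectively. Hence $H_0\setminus G_0$ and $G_0\setminus H_0$ have the same finite size $r$.

Over $K(f_b:b\in G_0\cap H_0)$, the field $F$ has transcendence degree $r$ and is generated by the $r$ elements $f_b$ with $b\in H_0\setminus G_0$. These therefore form a transcendence basis, which proves the claim. ∎

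We record one special case. For $c\in G$, the set $G^c=G\setminus\{g:g<c\}$ is a domain with finite complement in $G$. Since $c+w+v_i\ge c$ and $c+v_i<c$,
$$
c+w+v_1,\ \dots,\ c+w+v_N\ \in\ (G^c)_0.\tag{3}
$$
So the $N$ iterates from which (1) computes $f_{c+w}$ are algebraically independent.

### Divisors of monomials

**Lemma 3.** *Let $T\subset G$ and $c\in G\setminus T$. If a monomial $m=u\prod f_g^{n_g}$ lies in $R_T$, then $n_c\ge0$.*

*Proof.* We would like to take the order of $m$ at $f_c$. Since $f_c$ may be a unit of $A$, we first shift the indices.

*There is $t\ge0$ in $L$ such that $f_{c+t}$ is not a unit of $A$.* Otherwise the $f_{c+w+v_i}$ are all single terms in the variables of $A$. They are algebraically independent, so distinct terms of $\Phi$ remain non-proportional when we substitute them. Then $f_{c+w}$ has at least two terms and is not a unit, a contradiction.

*There is an $R$-algebra endomorphism $\sigma$ of $R_G$ with $\sigma(f_g)=f_{g+t}$ for all $g\in G$.* Define $\sigma:A\to R_G$ by this formula on the variables $f_g$, $g\in G_0$. Equation (1) is translation invariant and every $f_{g+t}$ is invertible in $R_G$, so induction gives the formula for all $g\in G$. Hence $\sigma$ extends to the localization $R_G=A[f_g^{-1}:g\in G]$.

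Now $\pi=f_{c+t}$ is a prime of $A$. By coprimeness it divides no other iterate, so $\operatorname{ord}_\pi$ is nonnegative on $R_{T+t}$. Since $\sigma(m)\in R_{T+t}$, we get $n_c=\operatorname{ord}_\pi\sigma(m)\ge0$. ∎

If a monomial equals $1$, apply Lemma 3 with $T=\varnothing$ to it and to its inverse: all its exponents vanish. So every monomial $m$ has well-defined exponents $n_c(m)$.

**Lemma 4.** *Let $m\in B$ be a monomial, and let $q$ divide $m$ in $B$. Then $q$ is a monomial, and*
$$
0\le n_c(q)\le n_c(m)\qquad\text{for all }c\in G\setminus H_0.
$$
*In particular, if $T\cap T'\subset H_0$, then any $m\in B\cap M_T$ and $m'\in B\cap M_{T'}$ are coprime in $B$.*

*Proof.* The ring $R_G$ is obtained from the UFD $A$ by inverting the iterates, which are primes or units. Since $A^\times=M_{G_0}$, it follows that $R_G^\times=M_G$. In $R_G$, the element $q$ divides the unit $m$, so $q$ is a monomial. Lemma 3, applied to $q$ and $m/q$ in $B=R_{H_0}$, gives the two inequalities.

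A common divisor of $m$ and $m'$ therefore has exponent zero at every $c\notin H_0$. So it lies in $M_{H_0}=B^\times$. ∎

### The three properties on $H$

Let $h\in H$.

*Laurent property.* We have $f_h\in R_H$, and also $f_h\in A\subset R_{H^-}$. By Lemma 1,
$$
f_h=\frac pm=\frac{p'}{m'},\qquad p,p'\in B,\quad m\in B\cap M_H,\quad m'\in B\cap M_{H^-}.
$$
Since $H\cap H^-=H_0$, Lemma 4 shows that $m$ and $m'$ are coprime in the UFD $B$. From $pm'=p'm$ we get $m\mid p$, so $f_h\in B$.

*Irreducibility.* By Lemma 4 with $m=f_h$, every divisor of $f_h$ in $B$ is a unit or a unit times $f_h$.

*Coprimeness.* For $h'\in H$ with $h'\ne h$, apply Lemma 4 with $T=\{h\}$ and $T'=\{h'\}$.

This proves Theorem 1. ∎

**Remark.** Lemma 3 applied to $f_h^{-1}$ shows that $f_h$ is a unit of $B$ only when $h\in H_0$. The first stage of the original proof [8, Proposition 1.17] is thus a by-product here.

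## 3. Proof of Theorem 2

Suppose that $\Phi$ is irreducible and that the Laurent property and coprimeness hold on $G$. By Theorem 1, it suffices to prove irreducibility on $G$.

If $a$ is a minimal point of $G$, then $G^a=G$. By (3), $f_{a+w}$ is $\Phi$ evaluated at distinct initial variables, so it is a nonzero nonunit. Every other iterate is coprime to it and hence nonzero. So Lemmas 1 and 2 apply.

Let $h\in G\setminus G_0$. Write $h=c+w$ with $c\in G$, and take $H=G^c$. By (3) and Lemma 2, $f_h$ is $\Phi$ evaluated at distinct variables of $B$, so it is prime in $B$. By Lemma 1, $R_{H^-}$ is a localization of $B$. Hence $f_h$ is a prime or a unit of $R_{H^-}$.

On the other hand, $R_{H^-}=A[f_g^{-1}:g\in H^-]$, and $h\notin H^-$ because $c\in H$. By coprimeness, every prime factor of $f_h$ in $A$ stays prime in $R_{H^-}$. Therefore $f_h$ has at most one prime factor in $A$, counted with multiplicity. ∎

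The assumption on $\Phi$ is necessary in Theorem 2. The equation $f_nf_{n-2}=f_{n-1}^3+1$ has the Laurent property and coprimeness (see [6] and [8, Section 2]), but its first non-initial iterate is reducible.
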